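# Sharp theorems for radial Fourier multipliers on $L^p_{\rm rad}L^2_{\rm ang}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge2$, $p_n=\frac{2n}{n+1}$ and $d\mu=r^{n-1}dr$. Put $[f](r)=\|f(r\,\cdot)\|_{L^2(S^{n-1})}$, with normalized surface measure. The space $X_p=L^p_{\rm rad}L^2_{\rm ang}(\mathbb R^n)$ has norm $\|[f]\|_{L^p(\mu)}$. For bounded $m$, let $\widehat{T_mf}(\xi)=m(|\xi|)\hat f(\xi)$.

### Previous results

**The range $p_n<p<p_n'$.** Córdoba [C] and Mockenhaupt [M] proved that the disc multiplier is bounded on $X_p$ exactly in this range. Córdoba and Latorre [CL, Theorem 4] extended the bound to $m$ supported in an interval $[a,b]$ with $\int_a^b|m'|<\infty$. The weighted disc estimates of Carbery, Romera and Soria [CaRS], combined with Littlewood–Paley theory and interpolation, handle multipliers of bounded $v$-variation when $|\frac1p-\frac12|<\frac1{2nv}$.

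**The range $1<p<p_n$.** For $m$ compactly supported in $(0,\infty)$, Müller and Seeger [MS] proved boundedness on $X_p$ if, for some $\varepsilon>0$,
$$\int_{\mathbb R}|\mathcal F_{\mathbb R}^{-1}m(t)|^p(1+|t|)^{(n-1)(1-p/2)+\varepsilon}dt<\infty .$$
Garrigós and Seeger [GS] showed that the scale-invariant form of this condition with $\varepsilon=0$ characterizes boundedness on *radial* functions. Heo, Nazarov and Seeger [HNS] proved the same characterization on $L^p(\mathbb R^n)$, and hence on $X_p$, for $n\ge4$ and $p<\frac{2(n-1)}{n+1}$. Cladek [Cl] obtained partial results for $n=3,4$.

### New results

Define
$$\|m\|_{V_v}=\sup|m|+\sup_{k\in\mathbb Z}\operatorname{Var}_v(m;[2^k,2^{k+1}]),$$
where $\operatorname{Var}_v$ is the supremum of $(\sum|m(\lambda_{i+1})-m(\lambda_i)|^v)^{1/v}$ over increasing sequences.

**Theorem A.** *Let $1\le v<\infty$ and $1<p<\infty$. If*
$$\Big|\frac1p-\frac12\Big|<\frac1{n\max\{v,2\}},$$
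*then $\|T_m\|_{X_p\to X_p}\lesssim\|m\|_{V_v}$. For every other $p$, some $m\in V_v$ supported in $[\frac12,2]$ gives an unbounded operator on $X_p$.*

Thus the Córdoba–Latorre theorem holds, in its whole range, with bounded *quadratic* variation in place of bounded variation and without compact support. The exponent 2 is optimal.

Outside that range we determine all bounded multipliers. Fix $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_k\varphi(2^{-k}\lambda)=1$, and let $\widehat{K_k}(\xi)=\varphi(|\xi|)m(2^k|\xi|)$.

**Theorem B.** *For every $n\ge2$ and $1<p<p_n$,*
$$\|T_m\|_{X_p\to X_p}=\|T_m\|_{X_{p'}\to X_{p'}}\approx\sup_k\|K_k\|_{L^p(\mathbb R^n)}.$$
*In particular, $T_m$ is bounded on $X_p$ if and only if it is bounded on radial $L^p$ functions.*

This removes both the $\varepsilon$ and the support hypothesis from the Müller–Seeger theorem. The range is optimal, since the equivalence fails for $p\ge p_n$ even on radial functions [GS]. Theorem B is the mixed-norm form of the radial multiplier conjecture. We make no claim about that conjecture on $L^p(\mathbb R^n)$.

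Theorem A rests on an analogue for annuli of Rubio de Francia's inequality [R]. Write $\Pi_\omega=T_{1_\omega}$.

**Theorem C.** *For $2\le q<p_n'$ and arbitrary disjoint intervals $\omega_k\subset(0,\infty)$,*
$$\Big\|\Big(\sum_k|\Pi_{\omega_k}f|^2\Big)^{1/2}\Big\|_{X_q}\le C_{n,q}\|f\|_{X_q}.$$

Section 7 adds an elementary sharpening of the restriction theorem [CL, Theorem 3]. It gives the endpoint and the exact condition on the surface.

## 2. Preliminaries

We identify radial functions with their profiles. We write $\gamma_p=\frac1p-\frac12$, and $\operatorname{av}_I$ for a Lebesgue average. The set $\mathcal D_i$ consists of the dyadic intervals of length $2^i$ in $[0,\infty)$. The uncentred maximal operators for Lebesgue measure and for $\mu$ are $\mathcal M$ and $\mathcal M_\mu$.

Fix a smooth $\phi$ with $1_{[-1,1]}\le\phi\le1_{[-2,2]}$, and a real $\psi\in C_c^\infty(\frac14,4)$ equal to 1 on $[\frac12,2]$. Let $\hat\Psi=\psi(|\cdot|)$ and $P_k=T_{\psi(2^{-k}\cdot)}$.

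The map $f\mapsto(f(Ox))_{O\in SO(n)}$ embeds $X_p$ in $L^p(\mathbb R^n;L^2(SO(n)))$ and commutes with radial convolutions. Minkowski's inequality therefore gives
$$[K*f]\le|K|*[f]\qquad(K\text{ radial}).\tag{1}$$
Hilbert-valued Littlewood–Paley theory gives, for $1<p<\infty$,
$$\Big\|\Big(\sum|P_kf|^2\Big)^{1/2}\Big\|_{X_p}\lesssim\|f\|_{X_p},\qquad\Big\|\sum P_kf_k\Big\|_{X_p}\lesssim\Big\|\Big(\sum|f_k|^2\Big)^{1/2}\Big\|_{X_p}.\tag{2}$$

For $\nu\in\{0,\frac12,1,\dots\}$, put
$$u(x)=u_\nu(x)=\sqrt xJ_\nu(x),\qquad H_\nu F(\lambda)=\int_0^\infty u(s\lambda)F(s)\,ds.$$
The Hankel transform $H_\nu$ is a unitary involution of $L^2(0,\infty)$. Write $M_\nu[m]F=H_\nu(mH_\nu F)$. Bessel's equation reads
$$\mathcal L\,u(s\lambda)=s^2u(s\lambda),\qquad\mathcal L=-\partial_\lambda^2+(\nu^2-\tfrac14)\lambda^{-2}.\tag{3}$$

Expand $f=r^{-(n-1)/2}\sum_\alpha F_\alpha(r)Y_\alpha$ in orthonormal spherical harmonics. Then $T_m$ acts on $F_\alpha$ as $M_{\nu_\alpha}[m]$, where $\nu_\alpha=\nu_0+\deg Y_\alpha$ and $\nu_0=\frac{n-2}2$. Moreover,
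$$\|f\|_{X_p}=\|r^{(n-1)\gamma_p}F\|_{L^p(dr;\ell^2)}.\tag{4}$$

We use the classical bounds $|J_\nu(x)|\le\min\{1,(x/2)^\nu/\Gamma(\nu+1)\}$ and, uniformly for $\nu\ge1$,
$$|J_\nu(x)|\lesssim x^{-1/4}(|x-\nu|+\nu^{1/3})^{-1/4},\qquad|J_\nu'(x)|\lesssim x^{-3/4}(|x-\nu|+\nu^{1/3})^{1/4};$$
see [BC, V]. Together with the usual asymptotics for $\nu=0,\frac12$, they imply, uniformly in $\nu$ and $x>0$,
$$|u(x)|\lesssim1+|1-\nu/x|^{-1/4},\tag{5}$$
$$|u'(x)|\lesssim x^{-1/2}+\min\{1,\,|1-\nu/x|+x^{-2/3}\}^{1/4}.\tag{6}$$

Finally, if $I$ is an interval, $x_0\in\bar I$, $z\in\mathbb R$ and $0<\sigma<1$, then
$$\operatorname{av}_{x\in I}|x-z|^{-\sigma}\lesssim(|x_0-z|+|I|)^{-\sigma}.\tag{7}$$

## 3. Proofs of Theorems C and A

**Proposition 1.** *Take finitely many orders $\nu_\alpha$, with repetitions allowed. For each $\alpha$ take finitely many disjoint bounded intervals $\omega_{\alpha k}\subset(0,\infty)$. Define*
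$$(\mathcal TF)_\alpha=\sum_kM_{\nu_\alpha}[1_{\omega_{\alpha k}}]F_{\alpha k}.$$
*If $\frac43<p<2$ and $0\le\sigma<1/p'$, then $\|r^\sigma\mathcal TF\|_{L^p(\ell^2)}\le C_{p,\sigma}\|r^\sigma F\|_{L^p(\ell^2)}$.*

The proof is a Calderón–Zygmund argument in which part of each bad function is estimated in $L^2$, as in [Ch, T, NOT]. Here the cutoffs are adapted to the turning points of the Bessel functions.

*Proof.* **Step 1: cutoffs.** Fix $\nu$ and $I=[s_0-d,s_0)\subset[0,\infty)$. For $e\ge0$ define $\theta=\theta_e$, a cutoff $\phi_e$, and an interval $U_e$ containing its support, as follows.

If $ed\le4$, let $\theta=1$, $\phi_e(\lambda)=\phi(\lambda d/8)$ and $U_e=[0,16/d]$. If $ed>4$, let
$$\theta^2=\min\Big\{1,\ \Big|1-\frac{\nu}{s_0e}\Big|+\frac d{s_0}+\frac1{(ed)^2}\Big\},\qquad\phi_e(\lambda)=\phi\Big(\frac{(\lambda-e)d}\theta\Big),$$
and $U_e=[e-2\theta/d,\,e+2\theta/d]\subset[e/2,3e/2]$.

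Put $w(\lambda)=1+(|1-\frac\nu{s_0\lambda}|+\frac d{s_0})^{-1/4}$. We claim that
$$\big(\operatorname{av}_{s\in I'}|u(s\lambda)|^{p'}\big)^{1/p'}\lesssim w(\lambda)\quad\text{for all intervals } I\subset I'\subset[0,\infty),\tag{8}$$
$$\int_{U_e}w^2\lesssim 1/d,\tag{9}$$
$$|su'(s\lambda)|\lesssim s_0\theta^{1/2}\quad\text{for }s\in I,\ \lambda\in\operatorname{supp}\phi_e'.\tag{10}$$

Since $p'<4$, (5) and (7) bound the left side of (8) by a constant times
$$1+\Big(\frac{s_0+|I'|}{|s_0-\nu/\lambda|+|I'|}\Big)^{1/4}\lesssim w(\lambda).$$

For (9), inequality (7) gives $\operatorname{av}_{U_e}w^2\lesssim1$ if $ed\le4$. If $ed>4$, it gives
$$\operatorname{av}_{U_e}w^2\lesssim1+\Big(\Big|1-\frac\nu{s_0e}\Big|+\frac d{s_0}+\frac\theta{ed}\Big)^{-1/2}\lesssim\theta^{-1},$$
because one of the three terms defining $\theta^2$ is at least $\theta^2/3$. In both cases $|U_e|\approx\theta/d$.

For (10), note that $s_0\lambda\ge d\lambda\gtrsim1/\theta$ on $\operatorname{supp}\phi_e'$. This handles the first term of (6). The second term is harmless if $\theta\ge\frac12$. If $\theta<\frac12$, then
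$$|s/s_0-1|\le\theta^2,\qquad|\lambda/e-1|\le2\theta^2,\qquad(s_0e)^{-2/3}=(d/s_0)^{2/3}(ed)^{-2/3}\le\theta^2.$$
Hence $|1-\nu/(s\lambda)|+(s\lambda)^{-2/3}\lesssim\theta^2$, and (10) follows.

**Step 2: decay away from $I$.** For an interval $\omega$ with endpoints $e_1,e_2$, put $\zeta=1-(1-\phi_{e_1})(1-\phi_{e_2})$. Let $\eta$ be either $\zeta$ or $(1-\zeta)1_\omega$. Then $\eta$ is smooth, compactly supported in $[0,\infty)$ and constant near 0. Also
$$|\eta^{(j)}|\lesssim\sum_{e\in\{e_1,e_2\}}(d/\theta_e)^j1_{\operatorname{supp}\phi_e'},\qquad j=1,2.$$

Use (3) and integrate by parts twice. There is no boundary term, since the Wronskian of $u(r\,\cdot)$ and $u(s\,\cdot)$ vanishes at 0. We obtain
$$(r^2-s^2)\int\eta\,u(r\lambda)u(s\lambda)\,d\lambda=-\int\big(\eta''u(s\lambda)+2\eta'su'(s\lambda)\big)u(r\lambda)\,d\lambda.$$
The right side is the kernel of the operator $C_\eta b=-H_\nu(\eta''h+2\eta'h')$, where $h=H_\nu b$.

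Let $b$ be supported in $I$, and put $\beta=(\operatorname{av}_I|b|^p)^{1/p}$. By (8) and (10),
$$|h|\lesssim\beta dw,\qquad|h'|\lesssim\beta ds_0\theta_e^{1/2}\ \text{ on }\operatorname{supp}\phi_e'.\tag{11}$$
By (9) and $\theta_e^2\ge d/s_0$,
$$\|C_\eta b\|_2\lesssim\beta d\sum_e\big(d^{3/2}\theta_e^{-2}+s_0d^{1/2}\big)\lesssim\beta s_0d^{3/2}.$$

Let $I_j=\{r>0:|r-s_0|<2^{j+2}d\}$. For $r\notin I_0$ and $s\in I$, we have $|s^2-s_0^2|\le2s_0d$ and $|r^2-s_0^2|\ge s_0|r-s_0|\ge4s_0d$. Expanding $(r^2-s^2)^{-1}$ in a geometric series gives
$$M_\nu[\eta]b(r)=\sum_{j\ge0}(r^2-s_0^2)^{-j-1}C_\eta\big((s^2-s_0^2)^jb\big)(r).$$
Therefore
$$\|(r-s_0)M_\nu[\eta]b\|_{L^2(I_0^c)}\lesssim\beta d^{3/2}.\tag{12}$$

Now let $b=(b_{\alpha k})$ be supported in $I$, with corresponding cutoffs $\zeta_{\alpha k}$ and numbers $\beta_{\alpha k}$. Then
$$\mathcal Tb=\mathcal TG_I+Z_I,$$
where
$$(G_I)_{\alpha k}=M_{\nu_\alpha}[\zeta_{\alpha k}]b_{\alpha k},\qquad(Z_I)_\alpha=\sum_kM_{\nu_\alpha}[(1-\zeta_{\alpha k})1_{\omega_{\alpha k}}]b_{\alpha k}.$$
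Operators $C_\eta$ of the same order with disjointly supported $\eta$ have orthogonal ranges. So the same series gives
$$\|(r-s_0)Z_I\|_{L^2(I_0^c;\ell^2)}\lesssim d^{3/2}\Big(\sum\beta_{\alpha k}^2\Big)^{1/2}.\tag{13}$$

**Step 3: the functions $G_I$.** Let $G=M_\nu[\zeta]b$ be one component. By (9) and (11),
$$\|G\|_2\lesssim\beta d^{1/2}.\tag{14}$$
By Minkowski's inequality, (8), (9) and (11), we also have $(\operatorname{av}_{I_j}|G|^{p'})^{1/p'}\lesssim\beta$.

Put $I_{-1}=\emptyset$. By (12) and (14), the normalized $L^2(I_j)$ norm of $G1_{I_j\setminus I_{j-1}}$ is $O(2^{-3j/2}\beta)$. Define $q>2$ by $\frac1q=\frac5{12}+\frac1{6p'}$. By Hölder's inequality, its normalized $L^q(I_j)$ norm is $O(2^{-5j/4}\beta)$. Summing in $j$ yields
$$|\langle G,g\rangle|\lesssim\beta\,|I|\inf_I(\mathcal M|g|^{q'})^{1/q'}.$$
Since $q'<2$, the maximal theorem and duality give, for disjoint intervals $I$,
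$$\Big\|\sum_IG_I\Big\|_{L^2(\ell^2)}^2\lesssim\sum_I|I|\sum_{\alpha,k}\beta_{I,\alpha k}^2.\tag{15}$$

**Step 4: the case $\sigma=0$.** Let $F\in L^p\cap L^2$ and $\Lambda>0$. Take the maximal dyadic intervals $I$ with $\operatorname{av}_I|F|^p>\Lambda^p$. Then $\sum|I|\le\Lambda^{-p}\|F\|_p^p$, and $|F|\le\Lambda$ almost everywhere off their union. For $b=F1_I$, Minkowski's inequality gives $\sum_{\alpha,k}\beta_{I,\alpha k}^2\lesssim\Lambda^2$. Write
$$\mathcal TF=\mathcal T\Big(F1_{(\bigcup I)^c}+\sum_IG_I\Big)+\sum_IZ_I.$$

The operator $\mathcal T$ is a contraction on $L^2$. By (15), the first term has squared $L^2$ norm $O(\Lambda^{2-p}\|F\|_p^p)$. By (13) and Cauchy–Schwarz, $\|Z_I\|_{L^1(I_0^c;\ell^2)}\lesssim\Lambda|I|$. Also $|I_0|\le 8|I|$. So $\mathcal T$ is of weak type $(p,p)$ for every $\frac43<p<2$, and Marcinkiewicz interpolation gives strong type.

**Step 5: weights.** Suppose $F$ is supported in $[0,\rho]$ and $R\ge8\rho$. Take $I=[0,R/8)$, so that every $\theta_e$ equals 1. By (5) and (7), $\operatorname{av}_{[0,\rho]}|u(s\lambda)|^{p'}\lesssim1$. Hence (11), and with it (13) and (14), hold with $\beta=d^{-1}\rho^{1/p'}\|b\|_p$. Consequently
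$$\|\mathcal TF\|_{L^p([R,2R];\ell^2)}\le R^{\gamma_p}\|\mathcal TF\|_{L^2([R,2R];\ell^2)}\lesssim(\rho/R)^{1/p'}\|F\|_{L^p(\ell^2)}.$$
Together with Step 4, this shows that the block of $r^\sigma\mathcal Tr^{-\sigma}$ from $[2^j,2^{j+1})$ to $[2^i,2^{i+1})$ has norm
$$\lesssim2^{(i-j)\sigma}\min\{1,2^{-(i-j)/p'}\}.$$
This is summable in $i-j$ when $0<\sigma<1/p'$. ∎

**Proof of Theorem C.** If $p_n<p<2$, then $p>\frac43$ and $(n-1)\gamma_p<1/p'$. So (4) and Proposition 1 give
$$\Big\|\Big(\sum_j\Big|\sum_k\Pi_{\omega_{jk}}f_{jk}\Big|^2\Big)^{1/2}\Big\|_{X_p}\lesssim\Big\|\Big(\sum_{j,k}|f_{jk}|^2\Big)^{1/2}\Big\|_{X_p},\tag{16}$$
whenever the intervals $\omega_{jk}$ are disjoint for each fixed $j$. Theorem C follows by duality and a limiting argument. The case $q=2$ is Plancherel's theorem. ∎

**Proof of Theorem A.** By duality we may assume $p<2$. Normalize $\|m\|_{V_v}=1$. We use the decomposition of Coifman, Rubio de Francia and Semmes [CoRS].

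On $[2^j,2^{j+1})$ let $V(\lambda)=\operatorname{Var}_v(m;[2^j,\lambda])^v$. This function is monotone, and $|m(\lambda)-m(\lambda')|^v\le|V(\lambda)-V(\lambda')|$. Replacing $m$ by one of its values on each interval where $\lfloor2^{iv}V\rfloor$ is constant approximates $m$ within $2^{-i}$. Telescoping gives $m=\sum_{i\ge0}m_i$, where $\|m_i\|_\infty\lesssim2^{-i}$ and $m_i$ has $O(2^{iv})$ steps in each dyadic interval.

Let $c_{jk}$ be the value of $m_i$ on its step $\omega_{jk}\subset[2^j,2^{j+1})$. Apply (2) and (16) with $f_{jk}=c_{jk}P_jf$. This gives
$$\|T_{m_i}\|_{X_a\to X_a}\lesssim2^{-i}2^{iv/2}\qquad(p_n<a<2).$$
Interpolate with the $L^2$ bound $O(2^{-i})$, taking $\gamma_a$ close to $\frac1{2n}$. For $p_n<p<2$ and every $\varepsilon>0$ we get
$$\|T_{m_i}\|_{X_p\to X_p}\lesssim2^{-i(1-nv\gamma_p-\varepsilon)}.$$
This is summable under the hypothesis of the theorem.

It remains to prove sharpness. If $T_m$ is bounded on $X_p$ and $m$ is supported in $[\frac12,2]$, then its kernel $T_m\Psi$ lies in $L^p$. If $\gamma_p\ge\frac1{2n}$, this fails for $m=1_{[1,2]}$ by the usual Bessel asymptotics.

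Now let $v>2$ and $\gamma_p\ge\frac1{nv}$. Take
$$m(\lambda)=\varphi(\lambda)\sum_{j\ge1}N_j^{-1/v}e^{iN_j\lambda^2},\qquad N_j=32^j.$$
This lacunary series is Hölder continuous of order $1/v$, so $m\in V_v$.

The kernel $L_j$ of $\varphi e^{iN_j\lambda^2}$ satisfies $\|L_j\|_2\approx1$ and $\|L_j\|_\infty\lesssim N_j^{-n/2}$. Off $E_j=\{N_j/2\le|x|\le8N_j\}$, integration by parts shows that it is $O((N_j+|x|)^{-A})$ for every $A$. Hence $\|L_j\|_{L^p(E_j)}\gtrsim N_j^{n\gamma_p}$ for large $j$. The sets $E_j$ are disjoint, so for all large $j$
$$\|T_m\Psi\|_{L^p(E_j)}\gtrsim N_j^{n\gamma_p-1/v}\ge1.$$
Thus $T_m\Psi\notin L^p$. ∎

## 4. A lossless estimate for two annuli

This section contains the main step towards Theorem B. Let $S,T\in\{1,2,4,\dots\}$ and $\tilde\psi=\lambda^{-(n-1)/2}\psi$. For $\kappa$ supported in $[T,2T)$ and $F=(F_\alpha)$ supported in $[S,2S)$, define
$$G_\alpha=M_{\nu_\alpha}[\tilde\psi\,H_{\nu_0}\kappa]F_\alpha.$$

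**Proposition 2.** *For $1<p<\frac43$ and $\gamma=\gamma_p$,*
$$\|r^\gamma G\|_{L^p(\ell^2)}\lesssim(ST)^\gamma\|\kappa\|_p\|F\|_{L^p(\ell^2)}.\tag{17}$$

*Proof.* Put $q=1/\gamma$. Then $2<q<4<p'$ and $\frac1q+\frac1{p'}=\frac12$. Write $u_{\nu_0}(x)=\sum_\pm e^{\pm ix}A_\pm(x)$, where $|A_\pm^{(j)}(x)|\lesssim x^{-j}$ for $x\ge\frac14$. We treat the plus term; the other is identical.

**Step 1: decomposition.** Let $\theta_0$ be the least power of 2 with $\theta_0\ge\max\{S^{-1/3},T^{-1/2}\}$. For dyadic $\theta\in[\theta_0,1]$, put $\tau=\min\{T,\theta S\}$. Then $\tau\ge\theta^{-2}$, and $\tau\approx\theta^{-2}$ when $\theta=\theta_0$.

Fix $\nu=\nu_\alpha$. For $s\in[S,2S)$, let $s_\theta$ be the largest multiple of $\theta^2S$ not exceeding $s$. Set
$$\Phi_1=1,\qquad\Phi_\theta(s,\lambda)=\phi\Big(\frac{\lambda s_\theta-\nu}{40\theta^2S}\Big)\quad(\theta<1).$$
Let $\chi_{\theta_0}=\Phi_{\theta_0}$, and let $\chi_\theta=\Phi_\theta-\Phi_{\theta/2}$ for $\theta>\theta_0$. These functions sum to 1. Insert them into the integral defining $H_\nu F_\alpha(\lambda)$. We shall prove (17) for the $\theta$-piece with an extra factor $\theta^{4\gamma-1}$. This suffices, since $\gamma>\frac14$.

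Fix $\theta$. Divide $[S,2S)$ into intervals $I$ of length $\theta\tau/4$, and $[T,2T)$ into intervals $J$ of length $\tau$. Call their left endpoints $s_I$ and $t_J$. These partitions do not depend on $\alpha$. On each $I$, the function $\chi_\theta(s,\lambda)=\chi_I(\lambda)$ is independent of $s$, and $|\chi_I^{(j)}|\lesssim\theta^{-2j}$.

Let $\Omega$ be the $\theta^2/8$-neighbourhood of $[\frac14,4]\cap\operatorname{supp}\chi_I$. For $s\in I$ and $\lambda\in\Omega$, the definitions give
$$|s\lambda-\nu|\lesssim\theta^2S\ \text{ if }\theta<1,\qquad|s\lambda-\nu|\gtrsim\theta^2S\ \text{ if }\theta>\theta_0.\tag{18}$$
In particular $|\Omega|\lesssim\theta^2$. Each component of $\Omega$ has length at least $\theta^2/4$.

The $\theta$-piece of $G_\alpha$ is $\sum_{I,J}H_\nu g_{IJ}$, where
$$g_{IJ}=e^{it_J\lambda}Bh,\qquad h=H_\nu(F_\alpha1_I),\qquad B=\chi_I\tilde\psi\int_Je^{i(t-t_J)\lambda}A_+(t\lambda)\kappa(t)\,dt.$$

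**Step 2: bounds for $B$ and $h$.** The Hausdorff–Young inequality holds on $[\frac14,4]$ for any amplitude $A(t,\lambda)$ with $A$ and $\partial_\lambda A$ bounded. To see this, write $A(t,\lambda)=A(t,1)+\int_1^\lambda\partial_\lambda A$ and use Minkowski's inequality. Since $\theta^{-2}\le\tau$, we obtain
$$\|B^{(j)}\|_{p'}\lesssim\tau^j\|\kappa1_J\|_p,\qquad j=0,1,2.\tag{19}$$

Next, every $b$ supported in $I$ satisfies
$$\|H_\nu b\|_{L^q(\Omega)}\lesssim\theta^{3\gamma-1}\|b\|_p.\tag{20}$$
If $\theta>\theta_0$, then (5) and (18) give the $L^1(I)\to L^\infty(\Omega)$ bound $O(\theta^{-1/2})$. Interpolation with $L^2$ gives the $L^p\to L^{p'}$ bound $O(\theta^{-\gamma})$. Hölder's inequality on $\Omega$ contributes the factor $\theta^{4\gamma-1}$.

If $\theta=\theta_0$, then $|I|\approx\theta^{-1}$, so $\|b\|_1\lesssim\theta^{\gamma-1/2}\|b\|_p$. Also $\|u(s\,\cdot)\|_{L^q(\Omega)}\lesssim\theta^{2\gamma-1/2}$ by (5), since $q<4$. This proves (20).

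Put $\mathcal N=\theta^{3\gamma-1}\|F_\alpha1_I\|_p$ and
$$h_1=(\mathcal L-s_I^2)h=H_\nu\big((s^2-s_I^2)F_\alpha1_I\big).$$
With norms taken in $L^q(\Omega)$, we have
$$\|h\|\lesssim\mathcal N,\qquad\|h_1\|\lesssim\theta S\tau\mathcal N,\qquad\|h'\|\lesssim\theta S\mathcal N.\tag{21}$$
The first two bounds follow from (20). For the third, use
$$h''=\big((\nu^2-\tfrac14)\lambda^{-2}-s_I^2\big)h-h_1.$$
The coefficient of $h$ is $O(\theta^2S^2)$ by (18), except possibly when $\theta=1$ and $\nu>100S$. In that case $|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$ gives $\nu^2|h|\lesssim\mathcal N$ on $\Omega$. So in all cases $\|h''\|\lesssim\theta^2S^2\mathcal N$.

The components of $\Omega$ have length $\gtrsim(\theta S)^{-1}$. The standard inequality $\|h'\|\lesssim\theta S\|h\|+(\theta S)^{-1}\|h''\|$ therefore applies and completes (21).

**Step 3: localization in $r^2$.** Let $D=\theta ST$. Direct calculation gives
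$$(\mathcal L-s_I^2-t_J^2)g_{IJ}=e^{it_J\lambda}\big(Bh_1-B''h-2B'h'-2it_J(B'h+Bh')\big).$$
Apply Hölder's inequality with (19) and (21). The five terms carry the factors $\theta S\tau$, $\tau^2$, $\tau\theta S$, $T\tau$ and $T\theta S$. Each is at most $D$. Hence, with $l=l(I,J)=\lfloor(s_I^2+t_J^2)/D\rfloor$,
$$\|g_{IJ}\|_2+\|(D^{-1}\mathcal L-l)g_{IJ}\|_2\lesssim\theta^{3\gamma-1}\|\kappa1_J\|_p\|F_\alpha1_I\|_p.\tag{22}$$

For fixed $\alpha$ and $l$, the supports of the $g_{IJ}$ with $l(I,J)=l$ have bounded overlap:

- If $\tau=T$, there is only one $J$, and the numbers $s_I^2$ are $D/2$-separated.
- If $\tau=\theta S$, each $\lambda$ lies in the support of $O(1)$ functions $\tilde\psi\chi_I$. This follows from (18) when $\theta<1$, and there are only four intervals $I$ when $\theta=1$. Moreover, the numbers $t_J^2$ are $2D$-separated.

In the variable $y=r^2$, define
$$\Gamma_l(y)=(2r)^{-1/2}\Big(H_{\nu_\alpha}\sum_{l(I,J)=l}g_{IJ}\Big)_\alpha(r),\qquad w_l(y)=1+|y/D-l|.$$
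By (3), $r^2H_\nu g=H_\nu\mathcal Lg$ for $g\in C_c^\infty(0,\infty)$. Unitarity, bounded overlap and (22) give
$$\|w_l\Gamma_l\|_{L^2(dy;\ell^2)}^2\lesssim\theta^{2(3\gamma-1)}\sum_{l(I,J)=l}\|\kappa1_J\|_p^2\|F1_I\|_{L^p(\ell^2)}^2.\tag{23}$$
We used Minkowski's inequality to sum in $\alpha$.

**Step 4: summation.** Since $\sum_lw_l^{-p'/2}\lesssim1$, Hölder's inequality gives $|\sum_l\Gamma_l|^p\lesssim\sum_l|w_l^{1/2}\Gamma_l|^p$. Since $q>2$,
$$\|w_l^{1/2}\Gamma_l\|_p\le\|w_l^{-1/2}\|_q\|w_l\Gamma_l\|_2\lesssim D^\gamma\|w_l\Gamma_l\|_2.$$
Combining these with (23) and $\ell^p\subset\ell^2$, we get
$$\Big\|\sum_l\Gamma_l\Big\|_{L^p(dy;\ell^2)}\lesssim\theta^{4\gamma-1}(ST)^\gamma\|\kappa\|_p\|F\|_{L^p(\ell^2)}.$$
The left side is the $L^p(dr;\ell^2)$ norm of $(2r)^\gamma$ times the $\theta$-piece of $G$. ∎

**Corollary 3.** *Let $1<a<p_n$ and $R=\max\{S,T\}$. Suppose $K$ is radial and supported in $T\le|x|<2T$, and $f$ is supported in $S\le|x|<2S$. Then*
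$$\|[\Psi*K*f]\|_{L^a((0,10R),\mu)}\lesssim\|K\|_a\|f\|_{X_a}.$$

*Proof.* Put $\rho=\min\{S,T\}$, $\gamma=\gamma_a$ and $\kappa=t^{(n-1)/2}K$. Up to a constant, the coefficients of $\Psi*K*f$ are the functions $G_\alpha$.

By (5) and (7), $\|H_{\nu_0}\kappa\|_\infty\lesssim T^{1/2}\|\kappa\|_2$ and $\|H_\nu F_\alpha\|_\infty\lesssim S^{1/2}\|F_\alpha\|_2$. Hence
$$\|G\|_{L^2(\ell^2)}\lesssim\rho^{1/2}\|\kappa\|_2\|F\|_{L^2(\ell^2)}.$$
If $a\ge\frac43$, bilinear interpolation with Proposition 2 gives (17) at the exponent $a$, with an extra factor $E=\rho^{1/2-2\gamma+\varepsilon}$. If $a<\frac43$, put $E=1$.

By (4), the constant in the required inequality is at most a multiple of
$$R^{(n-2)\gamma}(ST)^{-(n-2)\gamma}E=\rho^{-(n-2)\gamma}E.$$
This is bounded for small $\varepsilon$, because $n\gamma>\frac12$. ∎

## 5. Summing the spatial scales

Let $\mathbb E_i$ denote Lebesgue averaging over the intervals of $\mathcal D_i$.

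**Lemma 4.** *Let $1<p\le2$, $p<a<\infty$ and $\delta=\frac1p-\frac1a$. If $h\ge0$ is constant on the intervals of $\mathcal D_\ell$, and $c_i\ge0$, then*
$$\Big\|\sum_{i\ge\ell}c_i2^{-(i-\ell)\delta}(\mathbb E_ih^a)^{1/a}\Big\|_{L^p(dr)}\lesssim\|c\|_{\ell^p}\|h\|_{L^p(dr)}.$$

*Proof.* Rescale so that $\ell=0$ and $\|h\|_p=1$. Put $b_i=2^{-i\delta}(\mathbb E_ih^a)^{1/a}$ and
$$n_i=\|b_i\|_p^p=\sum_{Q\in\mathcal D_i}\|h\|_{L^a(Q)}^p,\qquad\text{so that } n_0=1.$$

Let $x\ge y$ be the $L^a$ norms of $h$ on the two children of $Q\in\mathcal D_{i+1}$, and let $z=(x^a+y^a)^{1/a}$. Then $x\le z$. Concavity gives $x^p+y^p-z^p\ge(1-p/a)y^p$. Hence $n_i$ is nonincreasing, and
$$\mathbb E_{i+1}b_i\le2^{-1/p'}b_{i+1}+e_i,\qquad\|e_i\|_p^p\lesssim n_i-n_{i+1},$$
where $e_i=|Q|^{-1/p}y$ on $Q$. Therefore
$$\sum c_ib_i\le\sum c_i(\mathbb E_i-\mathbb E_{i+1})b_i+\sum c_ie_i+2^{-1/p'}\sum c_ib_{i+1}.$$

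The map $(f_i)\mapsto\sum(\mathbb E_i-\mathbb E_{i+1})f_i$ is bounded from $\ell^p(L^p)$ to $L^p$, by interpolation between $p=1$ and $p=2$. So the first sum has norm $O(\|c\|_p)$. The second has norm $O(\|c\|_{p'})$, and $\|c\|_{p'}\le\|c\|_p$.

Let $C_N<\infty$ be the best constant in the lemma for sequences with at most $N$ nonzero terms. We have shown that $C_N\le C+2^{-1/p'}C_N$. Thus $C_N$ is bounded independently of $N$. ∎

**Proposition 5.** *Let $1<p<p_n$. There is $\delta>0$ with the following property. Let $K$ be radial, with $\|K\|_p\le1$ and $\hat K$ supported in $\frac12\le|\xi|\le2$. For $\ell\ge0$ put $K^\ell=K1_{|x|\ge2^\ell}$. If $[f]\le h$ and $h$ is constant on the intervals of $\mathcal D_\ell$, then*
$$\|\Psi*K^\ell*f\|_{X_p}\lesssim2^{-\delta\ell}\|h\|_{L^p(\mu)}.\tag{24}$$
*Moreover, $\|K*f\|_{X_p}\lesssim\|f\|_{X_p}$ for all $f$.*

*Proof.* Norms in this proof are taken with respect to $\mu$. Normalize $\|h\|_p=1$, so that $\|h\|_\infty\lesssim2^{-\ell n/p}$. Fix $a\in(p,p_n)$, and put $\delta=\frac1p-\frac1a$ and $W(x)=(1+|x|)^{-n-1}$.

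On each interval of $\mathcal D_0$, let $k$ equal the supremum of $|K|$ there. Since $K=\Psi*K$, we have $k\lesssim W*|K|$, so $\|k\|_p\lesssim1$.

By (1) and Young's inequality, the part of $f$ in the unit ball contributes $O(2^{-\ell n/p})$. Let $A_j=[2^j,2^{j+1})$. The rest of $\Psi*K^\ell*f$ is the sum of two families of terms:

1. $\Psi*(K1_{A_i})*(f1_Q)$, where $\ell\le i\le j$, $Q\in\mathcal D_i$ and $Q\subset A_j$;
2. $\Psi*(K1_Q)*(f1_{A_j})$, where $0\le j<i$, $i\ge\ell$, $Q\in\mathcal D_j$ and $Q\subset A_i$.

Split each term into its parts inside and outside $Q^*=\{r>0:\operatorname{dist}(r,Q)<3|Q|\}$.

*Outside parts.* Before convolution with $\Psi$, each term is supported where $\operatorname{dist}(|x|,Q)\le2|Q|$. So outside $Q^*$ we may replace $|\Psi|$ by $C|Q|^{-2n}W$. By (1) and Young's inequality, these parts contribute at most a constant times
$$\sum_{i\ge\ell}2^{-2ni}\|K1_{A_i}\|_1+\sum_{j\ge0}2^{-2nj}\|h1_{A_j}\|_1\lesssim2^{-\ell n/p}.$$

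*Inside parts.* By Corollary 3, each has $X_a$ norm $\lesssim d_Q\mu(Q)^{1/a}$. For the two families, respectively,
$$d_Q=\|k1_{A_i}\|_a(\operatorname{av}_Qh^a)^{1/a},\qquad d_Q=\|h1_{A_j}\|_a(\operatorname{av}_Qk^a)^{1/a}.$$
The integral of its angular norm against any $g\ge0$ is therefore
$$\lesssim d_Q\,\mu(Q)\inf_Q(\mathcal M_\mu g^{a'})^{1/a'}.$$
Since $a'<p'$, duality bounds the total contribution of each family by $C\|\sum d_Q1_Q\|_p$.

The density of $\mu$ is comparable to a constant on each dyadic annulus. We can therefore apply Lemma 4 on each annulus and sum $p$-th powers.

For the first family, apply it to $h1_{A_j}$ with
$$c_i=2^{(i-\ell)\delta}\|k1_{A_i}\|_a\le2^{-\ell\delta}\|k1_{A_i}\|_p.$$
The inequality holds because $k1_{A_i}$ is constant on intervals of $\mu$-measure at least $2^i$.

For the second family, apply it at base scale 0 to $k1_{A_i}$, with $c_j=2^{j\delta}\|h1_{A_j}\|_a$. For $j\ge\ell$, the same reasoning gives $c_j\le2^{-\ell\delta}\|h1_{A_j}\|_p$. For the remaining $j$,
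$$\sum_{j<\ell}c_j\lesssim2^{\ell(\delta+n/a-n/p)}\le2^{-\ell\delta}.$$
In both families $\|c\|_{\ell^p}\lesssim2^{-\ell\delta}$. This proves (24).

For the last assertion, write $K*f=\Psi*K*(\Psi*f)$. The suprema of $[\Psi*f]$ over unit intervals are $\lesssim W*[f]$, so (24) with $\ell=0$ handles $K^0$. Finally, $\|K-K^0\|_1\lesssim1$. ∎

## 6. Proof of Theorem B

The equality of the two operator norms is duality. The lower bound follows by dilating and testing on the radial function $\mathcal F^{-1}[\varphi(|\cdot|)]$.

For the upper bound we sum the frequency scales by a sharp-function argument, following ideas in [HNS, PRS]. Assume $\|K_k\|_p\le1$ for all $k$, and put $q=p'$. By density, it suffices to consider $g$ with $\hat g\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Put
$$g_k=P_kg,\qquad T_k=T_{\varphi(2^{-k}\cdot)m},\qquad\mathcal G=\Big(\sum_k[T_kg_k]^2\Big)^{1/2}.$$
By Proposition 5 and duality, the $T_k$ are uniformly bounded on $X_q$. In particular $\mathcal G\in L^q(\mu)$, since the sum is finite. By (2) and $q\ge2$,
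$$\Big(\sum\|g_k\|_{X_q}^q\Big)^{1/q}\le\Big\|\Big(\sum[g_k]^2\Big)^{1/2}\Big\|_{L^q(\mu)}\lesssim\|g\|_{X_q}.\tag{25}$$

By (2) and the dyadic Fefferman–Stein inequality for the doubling measure $\mu$,
$$\|T_mg\|_{X_q}\lesssim\|\mathcal G^\#\|_{L^q(\mu)},\qquad\mathcal G^\#(r)=\sup_{Q\ni r}\inf_c\frac1{\mu(Q)}\int_Q|\mathcal G-c|\,d\mu.$$

Fix a dyadic interval $Q\ni r$ with right endpoint $b$. When $2^k|Q|=2^\ell\ge1$, split $T_k=T^{\rm near}_{k,\ell}+T^{\rm far}_{k,\ell}$. The two kernels are the $L^1$-normalized dilates, to scale $2^{-k}$, of $\Psi*(K_k-K_k^\ell)$ and $\Psi*K_k^\ell$. Choose $c=(\sum_{2^k|Q|<1}[T_kg_k](b)^2)^{1/2}$. Then
$$|\mathcal G-c|\le\sum_{2^k|Q|<1}\big|[T_kg_k]-[T_kg_k](b)\big|+\Big(\sum_{2^k|Q|\ge1}[T^{\rm near}_{k,\ell}g_k]^2\Big)^{1/2}+\sum_{2^k|Q|\ge1}[T^{\rm far}_{k,\ell}g_k].$$
We bound the $\mu$-average over $Q$ of each term by a function of $r$ that is independent of $Q$ and has $L^q(\mu)$ norm $O(\|g\|_{X_q})$.

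**Low frequencies.** Since $r^{n-1}$ is increasing,
$$\int_Q|[f]-[f](b)|\,d\mu\le|Q|\int_Q[\nabla f]\,d\mu.$$
So the average of the first term is $\lesssim\mathcal M_\mu(\sup_k2^{-k}[\nabla T_kg_k])(r)$. Since $T_k=P_kT_k$ and $|\nabla\Psi|$ is radial and integrable, (1) gives $\|2^{-k}\nabla T_kg_k\|_{X_q}\lesssim\|g_k\|_{X_q}$. Now use (25).

**Near parts.** For $\frac14\le|\xi|\le4$,
$$|\mathcal F(K_k-K_k^\ell)(\xi)|\lesssim\int|K_k|(1+r)^{-(n-1)/2}d\mu\lesssim1,$$
because $q>\frac{2n}{n-1}$. Thus the near operators are uniformly bounded on $L^2$. The functions $g_k1_{Q^*}$ therefore contribute $\lesssim(\mathcal M_\mu\sum[g_k]^2)^{1/2}(r)$.

For $|z|\ge3\cdot2^\ell$ we have
$$|\Psi*(K_k-K_k^\ell)(z)|\lesssim2^{n\ell}|z|^{-2n-1}\lesssim W(z).$$
By (1), the functions $g_k1_{(Q^*)^c}$ therefore contribute
$$\lesssim\mathcal M_\mu\Big(\Big(\sum(\mathcal M_{\mathbb R^n}[g_k])^2\Big)^{1/2}\Big)(r).$$
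Both bounds are acceptable, by $q>2$, the vector-valued maximal theorem and (25).

**Far parts.** Let $\mathbb E_i^\mu$ denote $\mu$-averaging over $\mathcal D_i$. After rescaling, the dual of (24) is
$$\big\|\mathbb E^\mu_{\ell-k}[T^{\rm far}_{k,\ell}g_k]\big\|_{L^q(\mu)}\lesssim2^{-\delta\ell}\|g_k\|_{X_q}.$$
The average of the third term is at most $\sum_{\ell\ge0}\sup_k\mathbb E^\mu_{\ell-k}[T^{\rm far}_{k,\ell}g_k](r)$. Replace the supremum by an $\ell^q$ sum, apply (25), and sum in $\ell$. This completes the proof. ∎

## 7. The restriction theorem

In [CL, Theorem 3], restriction to a compact surface of revolution is proved for $p<p_n$, with constants depending on $\sup g$ and $\sup|g'|$ for the profile $g$. The following statement is sharp.

**Proposition 6.** *Let $g>0$ be $C^1$ on an open interval, possibly unbounded, and let $\Sigma=\{(g(z)\vartheta,z):\vartheta\in S^{n-1}\}$. For $1\le p<p_n$, the norm of Fourier restriction from $L^p_{\rm rad}L^2_{\rm zen}L^2_{\rm ang}(\mathbb R^{n+1})$ to $L^2(\Sigma)$ is comparable to*
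$$\sup_z\ g(z)^{\frac{n-1}2-\frac n{p'}}\,(1+g'(z)^2)^{1/4}.$$
*The same holds at $p=p_n$ with the Lorentz norm $L^{p,1}(\mu)$ in the radial variable. In particular, the endpoint estimate holds if and only if $g$ is Lipschitz.*

*Proof.* Let $Y=L^{p'}(\mu)$, or $Y=L^{p',\infty}(\mu)$ at the endpoint. Put
$$U_\nu(r)=r^{-(n-1)/2}u_\nu(r),\qquad\Theta_{\alpha,z}(r)=(1+g'(z)^2)^{1/4}g(z)^{(n-1)/2}U_{\nu_\alpha}(g(z)r).$$
Use duality, spherical harmonics and Plancherel's theorem in $z$, as in [CL, §3]. The restriction norm is then comparable to the best constant in
$$\Big\|\Big(\sum_\alpha\int|c_\alpha(z)|^2|\Theta_{\alpha,z}|^2dz\Big)^{1/2}\Big\|_Y\le C\|c\|_{L^2(\ell^2)}.$$
Since $p'>2$, Minkowski's inequality in $L^{p'/2}$ or $L^{p'/2,\infty}$ bounds this constant by a multiple of $\sup_{\alpha,z}\|\Theta_{\alpha,z}\|_Y$. The reverse bound follows from Fatou's lemma, by concentrating $c$ near a single pair $(\alpha,z)$.

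By scaling, it remains to show that $\sup_{\nu\ge\nu_0}\|U_\nu\|_Y<\infty$. The bound $|J_\nu(x)|\le\min\{1,(x/2)^\nu/\Gamma(\nu+1)\}$ gives this in $L^\infty$. By (5),
$$|U_\nu(r)|\lesssim r^{-(n-1)/2}\big(1+|1-\nu/r|^{-1/4}\big).$$
The $L^{p_n',\infty}(\mu)$ norm of the right side is finite because $p_n'\le4$, and it is independent of $\nu>0$ by scaling. Interpolation gives the intermediate exponents. ∎
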